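# Exact magnetic scaling functions and separated temperature and field scaling of finite replica symmetry breaking in the Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the optimal $\kappa$-step replica symmetry breaking (RSB) solutions of the Sherrington–Kirkpatrick model for large $\kappa$ and small magnetic field $H$. From numerical data, Oppermann and Schmidt proposed that they scale at two separate critical points, with variables $T\kappa^{5/3}$ and $\kappa H^{2/3}$. We prove both exponents and the separation, and obtain the magnetic scaling functions in closed form. The low-lying overlaps, the Parisi box sizes, the magnetization and the free energy are governed by one root of the cubic $y^3-y=\mathrm{const}\cdot\kappa^3H^2$. The magnetic scaling part of the free energy is proportional to $\kappa^{-5}(9y^5-15y^3+10y-4)$. These laws hold uniformly through the crossover and at every temperature $0\le T<1$, with two amplitudes given by the zero-field Parisi solution. At the thermal critical point, the nonequilibrium susceptibility is of exact order $T+\kappa^{-5/3}$. The fixed-point distribution of the RSB levels is also determined.

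## I. Introduction

The Sherrington–Kirkpatrick (SK) model [1] is the basic example of hierarchical order in a frustrated system. Parisi constructed its solution as a sequence of approximations with $\kappa$ steps of RSB [2], and the limit $\kappa\to\infty$ is exact at positive and zero temperature [3,4]. The approach to this limit becomes singular when the temperature or the field is small.

Oppermann and Schmidt [5] described this approach as a critical phenomenon, using numerical solutions with up to 200 steps [6]. They located a point $\mathcal{CP}1$ at overlap one and a point $\mathcal{CP}2$ at overlap zero. The number of steps needed to resolve these points was found to diverge as $T^{-3/5}$ and $H^{-2/3}$ respectively. Their main hypothesis is that each point contributes its own scaling term of order $\kappa^{-5}$ to the free energy. The exponents came from fits, and the magnetic scaling functions were characterized only by their limiting behavior.

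Analytical work at large finite $\kappa$ has relied on expansions near the transition. These give equidistant levels and a $\kappa^{-4}$ error [2,7,8]. Parisi's expansion also gives the $H^{2/3}$ plateau of the continuous solution [2]. Pankov's low-temperature scaling ansatz [9] concerns $\kappa=\infty$.

The rigorous structure theory also concerns $\kappa=\infty$. Infinitely many steps are needed at $T=0$ [10]. In zero field, the support of the Parisi measure is an interval, as shown by Lopatto for $0<T<1$ [11] and by H.-B. Chen for $T=0$ [12] (see also [13]). Chen also proved $T^2<1-q_{EA}<2T^2$. Lopatto has since established interval support in a field [14].

In this paper we treat the joint limit in $\kappa$, $T$ and $H$ for the full model. The main result is the exact solution of the magnetic crossover. For the thermal crossover we obtain matching upper and lower bounds, but not a formula for the scaling function.

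Two ideas are borrowed. The principle that all cells of an optimal discretization carry the same error comes from quantization theory [15]. The monotonicity argument of Section IV B extends one that Chen used at the endpoint of the continuous solution [12].

Section II defines the problem and states the results. Section III computes the cost of adding or removing one level. Section IV derives the discrete spectrum at $\mathcal{CP}2$ and the fixed-point order function. Sections V and VI treat temperature and field scaling, and Section VII treats the free energy and entropy.

## II. The scaling scenario and its exact form

### A. Finite and infinite RSB

The couplings have variance $1/N$, so that $T_c=1$, and we take $H\ge0$. An *order parameter* is a nondecreasing, right-continuous, integrable function $\gamma$ on $[0,1)$ with $0\le\gamma\le1/T$. It is the inverse of the order function $q(a)$ of Ref. [5]. Let

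$$\partial_t\Phi+\tfrac12\left(\Phi_{xx}+\gamma\Phi_x^2\right)=0,\qquad \Phi(1,x)=T\log2\cosh(x/T),\tag{1}$$

with $\Phi(1,x)=|x|$ at $T=0$, and put

$$\mathcal P(\gamma)=\Phi(0,H)-\tfrac12\int_0^1t\gamma(t)\,dt.\tag{2}$$

The free energy is $F(\infty,T,H)=-\min\mathcal P$ [3,4], and the minimizer is unique [16,17].

The $\kappa$-RSB free energy $F(\kappa,T,H)$ is obtained by restricting the minimum to

$$\gamma=0\ \text{ on }[0,q_0),\qquad \gamma=a_j\ \text{ on }[q_{j-1},q_j)\quad(1\le j\le\kappa),\qquad \gamma=1/T\ \text{ on }[q_\kappa,1).\tag{3}$$

At $T=0$ we set $q_\kappa=1$. Any minimizer in this class is called an *optimal solution*; its uniqueness is not assumed. Our labels increase with the overlap, opposite to Ref. [5]. We call $q_j$ a level and $[q_{j-1},q_j]$ a cell, and write $\ell_j=q_j-q_{j-1}$. The jump of $\gamma$ at $q_j$ is $\mu_j$.

Let $u_n=\partial_x^n\Phi$, and let the local field follow

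$$dX_t=\gamma(t)u_1(t,X_t)\,dt+dW_t,\qquad X_0=H,\tag{4}$$

where $W$ is Brownian motion. With all functions evaluated at $(t,X_t)$, define

$$\begin{gathered}g=\mathbb Eu_1^2-t,\qquad \chi=\mathbb Eu_2,\qquad A=\mathbb Eu_3^2,\qquad B=\mathbb Eu_2^3,\\ D=\mathbb E\left[u_4^2-12\gamma u_2u_3^2+6\gamma^2u_2^4\right].\end{gathered}\tag{5}$$

The magnetization of an optimal solution is $M=u_1(0,H)$. Its nonequilibrium susceptibility is $\chi_1=\chi(q_\kappa-)$, which equals $(1-q_\kappa)/T$ for $T>0$.

Fix $T_*\in[0,1)$. A star denotes the Parisi solution at temperature $T_*$ and $H=0$. We use the following known result.

**Input** ([11, Theorem 1.1] and [12, Theorem 1.3]). *The function $\gamma_*$ is strictly increasing on an interval $[0,q_*)$. If $T_*=0$, then $q_*=1$. Otherwise $0<q_*<1$ and $\gamma_*=1/T_*$ on $[q_*,1)$.*

The self-consistency condition on the support [16,17] then gives $g_*=0$ on $[0,q_*)$.

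### B. Results

All asymptotic statements refer to arbitrary optimal solutions along an arbitrary sequence

$$\kappa\to\infty,\qquad T\to T_*,\qquad H\to0.\tag{6}$$

No relation between the three rates is imposed, so the statements are uniform in the scaling variables. We write $f\sim h$ for $f=h(1+o(1))$ and $f\asymp h$ for $ch\le f\le Ch$. The positive constants $c,C$ do not depend on $\kappa,T,H$.

Define

$$\rho=\left(\frac{D_*^2}{B_*}\right)^{1/5},\qquad D_0=D_*(0),\qquad Q=\frac1{2\rho(0)}\int_0^{q_*}\rho\,dt,\qquad \mathcal A=\frac{D_0^2Q^5}{180}.\tag{7}$$

We shall show that $D_0$ and $Q$ are positive and finite. Let $y\ge1$ solve

$$y^3-y=\frac{3\kappa^3H^2}{D_0Q^3}.\tag{8}$$

**Theorem 1 (magnetic scaling functions).** *For every $T_*\in[0,1)$ and $j=o(\kappa)$,*

$$q_j\sim\frac Q\kappa\,(y+2j)\quad(j\ge0),\qquad a_j\sim\frac{D_0Q}{2\kappa}\,(y+2j-1)\quad(j\ge1).\tag{9}$$

*The magnetization and the free energy satisfy*

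$$H-M\sim H\,\frac{D_0Q^2}{12\kappa^2}\,(3y^2-2),\tag{10}$$

$$F(\kappa,T,H)-F(\kappa,T,0)+\tfrac12H^2\sim\frac{f_2(y)}{\kappa^{5}},\qquad f_2(y)=\frac{\mathcal A}2\left(9y^5-15y^3+10y-4\right).\tag{11}$$

**Theorem 2 (fixed-point function).** *If $j/\kappa\to\zeta\in[0,1)$, then $q_j\to q(\zeta)$ and $a_j\to\gamma_*(q(\zeta))$, where*

$$\int_0^{q(\zeta)}\rho\,dt=\zeta\int_0^{q_*}\rho\,dt.\tag{12}$$

*The amplitude in (11) is also that of the leading truncation error:*

$$F(\infty,T,H)-F(\kappa,T,H)\sim\mathcal A\kappa^{-4}.\tag{13}$$

**Theorem 3 (thermal scaling and separation).** *For $T_*=0$,*

$$\chi_1\asymp\frac1{a_\kappa}\asymp T+\kappa^{-5/3},\tag{14}$$

$$F(\kappa,T,H)=F(\kappa,0,0)-\tfrac12H^2+\kappa^{-5}f_1^{(\kappa)}(T\kappa^{5/3})+\kappa^{-5}f_2(y)(1+o(1)).\tag{15}$$

*Here $f_1^{(\kappa)}$ is independent of $H$, locally Lipschitz and zero at the origin. For large $\kappa$ its derivative is bounded in modulus by $C(1+x)^2$ on $0<x<c\kappa^{5/3}$, and is at least $c$ on $0<x<c$.*

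The crossovers therefore occur at $\kappa\asymp T^{-3/5}$ and $\kappa\asymp H^{-2/3}$. These are the exponents $\nu_T=3/5$ and $\nu_H=2/3$ of Ref. [5].

## III. The lattice of RSB levels and the cost of one level

### A. Properties of the Parisi equation

We use the standard calculus for (1), found in Refs. [16,17] and collected in [12,14]. For $t<1$, $\Phi$ is smooth and even in $x$, $u_1$ increases from $-1$ to $1$, and $0<u_2\le1/T$. By the comparison principle, two solutions differ by at most their distance at a later time plus half the $L^1$ distance of the order parameters in between. The first variation is

$$\frac{d}{d\theta}\mathcal P(\gamma+\theta\delta)=\tfrac12\int\delta\,g_\theta\,dt,\tag{16}$$

where $g_\theta$ belongs to $\gamma+\theta\delta$.

With $L=\partial_t+\frac12\partial_x^2+\gamma u_1\partial_x$, one has $Lu_1=0$, $Lu_2=-\gamma u_2^2$ and $Lu_3=-3\gamma u_2u_3$. Itô's formula gives

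$$g'=\mathbb Eu_2^2-1,\qquad g''=A-2\gamma B,\qquad A'-2\gamma B'=D,\qquad \chi'=-\gamma\,\mathbb Eu_2^2,\tag{17}$$

and $B'=3\mathbb E[u_2u_3^2-\gamma u_2^4]$. Thus $g'$ is continuous, and $g'''=D$ wherever $\gamma$ is constant.

Call $r\ge1$ an *admissible scale for $b$* if $b+r^{-2}\le1$ and $\gamma\le r$ on $[0,b+r^{-2})$. Then

$$|u_n(t,x)|\le C_nr^{n-1},\qquad \left|\partial_x^i\,\mathbb E_{t,x}u_2^2(s,X_s)\right|\le Cr^{2+i}\qquad(t\le s\le b,\ i\le2).\tag{18}$$

Indeed, after rescaling $x$ by $r$ and $t$ by $r^2$, the equation $Lu_1=0$ has a solution and a drift bounded by one. The first bound is then the interior parabolic estimate. The second is the derivative estimate for a linear backward equation whose drift and terminal datum have bounded spatial derivatives.

### B. Optimal solutions and their limit

Put $\Psi=\Phi-\frac12\int_t^1\gamma$. Comparison with the solutions linear in $x$, and with the heat equation, gives

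$$0\le\Psi(t,x)-|x|\le T\log2+\sqrt{1-t},\qquad \mathcal P=\Psi(0,H)+\tfrac12\int_0^1(1-t)\gamma\,dt.\tag{19}$$

Hence every $\gamma$ with $\mathcal P(\gamma)\le C$ satisfies $\gamma(t)\le C'(1-t)^{-2}$.

Suppose that the temperatures converge and the order parameters converge almost everywhere to an order parameter. Then $\Psi$ converges uniformly on $[0,b]\times\mathbb R$ for each $b<1$. For a positive limiting temperature this is the comparison principle. For limiting temperature zero, apply (19) at a time close to one and the comparison principle before that time. By Fatou's lemma, $\mathcal P$ is lower semicontinuous under this convergence. Helly's selection theorem now shows that optimal solutions exist, also at $T=0$.

Write an optimal solution without redundant levels, as $q_0<\dots<q_k$ with $k\le\kappa$. By (16), $\partial\mathcal P/\partial q_j=-\frac12\mu_jg(q_j)$. Varying the $q_j$ and $a_j$ gives

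$$g(q_j)=0\quad(0\le j\le k),\qquad \int_{q_{j-1}}^{q_j}g\,dt=0\quad(1\le j\le k).\tag{20}$$

The boundary cases are included. If $q_0=0$, the one-sided condition is $g(0)\le0$, while $g(0)=M^2\ge0$. For $T>0$, the inequality $g(1)<0$ excludes $q_k=1$. For $T=0$, $g(1)=0$ holds automatically.

By (17) and (20), $\mathbb Eu_2^2$ has mean one on each cell. Therefore

$$\int_0^{q_k}\gamma\,dt=\chi(0)-\chi(q_k-)\le u_2(0,H)\le C.$$

If $T_*=0$, the bound $\gamma(t)\le C(1-t)^{-2}$ forces $q_k\to1$. Every subsequential limit of $\gamma$ along (6) is thus integrable. It minimizes $\mathcal P$, by lower semicontinuity and the $L^1$ density of step functions. Uniqueness gives $\gamma\to\gamma_*$ almost everywhere.

Uniform convergence of $\Psi$ and the bounds (18) give uniform convergence of each $u_n$ on $[0,b]\times\mathbb R$. Gronwall's inequality gives convergence of $X$. Hence $A$, $B$ and the three moments in $D$ converge uniformly on $[0,b]$. This holds for any sequence of order parameters tending to $\gamma_*$.

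On $[0,q_*)$, the identity $g_*=0$ gives $\mathbb Eu_2^2=1$ for the limiting solution. Thus $B_*\ge1$ by Jensen's inequality, and (17) yields

$$\gamma_*=\frac{A_*}{2B_*},\qquad \gamma_*'=\frac{D_*}{2B_*},\qquad \gamma_*(0)=0,\qquad B_*(0)=1.\tag{21}$$

Since $\gamma_*$ is continuous and strictly increasing, $\gamma\to\gamma_*$ and $D\to D_*$ locally uniformly on $[0,q_*)$. For the same reason $q_0\to0$, and the cells shrink uniformly on compact subsets of $[0,q_*)$.

Finally, $D_0=(\partial_x^4\Phi_*(0,0))^2$ is positive. For $T_*>0$ this is known (see [18] and the references there); the following argument includes $T_*=0$. The odd function $u_3$ solves $Lu_3+3\gamma_*u_2u_3=0$. It is nonpositive for $x>0$ by the maximum principle, using approximation of the terminal datum at $T_*=0$. It does not vanish identically at any time $t<1$, because $u_1$ is bounded and nonconstant. Hopf's boundary lemma gives $u_4(0,0)<0$.

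The relatively open set $\mathcal G=\{t\in[0,q_*):D_*(t)>0\}$ therefore contains zero. It is dense in $[0,q_*)$, since $\gamma_*$ is strictly increasing.

### C. Neighboring levels are equidistant

Let $j\ge1$ and $q_j\to t\in\mathcal G$. Write $\ell=\ell_j$, and evaluate $D_*$ and $B_*$ at $t$. On the cell, $g'''=D_*+o(1)$. A quadratic that vanishes at both ends of an interval and has mean zero is identically zero. The conditions (20) therefore determine $g$ from $g'''$:

$$g(q_{j-1}+\ell\tau)=\ell^3\left[\tfrac16D_*\,\tau(\tau-\tfrac12)(\tau-1)+o(1)\right]\quad\text{in }C^2[0,1].$$

At both ends, $g'\sim D_*\ell^2/12$. Continuity of $g'$ forces $\ell_{j+1}\sim\ell$. The jump of $g''$ at $q_j$ is then asymptotic to $-D_*\ell$, and it equals $-2\mu_jB(q_j)$. Thus, for fixed $i\ge0$ and bounded $\tau\ge-1$,

$$\ell_{j+i}\sim\ell,\qquad \mu_{j+i}\sim\frac{D_*\ell}{2B_*},\qquad g'(q_j+\ell\tau)=\tfrac12D_*\ell^2\,[\psi(\tau)+o(1)].\tag{22}$$

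Here $\psi$ is the periodic extension of $\tau^2-\tau+\frac16$ from $[0,1]$. It has mean zero and mean square $1/180$.

### D. The second variation

Let $\gamma$ and $\gamma-\eta'$ be step order parameters. Suppose that $\eta$ is continuous and vanishes at $0$ and on $[b,1]$, and that $r$ is an admissible scale for $b$ for both. Put $\gamma_\theta=\gamma-\theta\eta'$. We claim that

$$\mathcal P(\gamma_1)-\mathcal P(\gamma)=\tfrac12\int\eta g'\,dt+\int_0^1(1-\theta)\int B_\theta\eta^2\,dt\,d\theta+O\!\left(r^5\|\eta\|_1^2\right).\tag{23}$$

Denote $\theta$-derivatives by dots. Differentiating (1) gives

$$L\dot\Phi=\tfrac12\eta'u_1^2,\qquad L\ddot\Phi=2\eta'u_1\dot\Phi_x-\gamma_\theta\dot\Phi_x^2.$$

The first equation is solved by

$$\dot\Phi=\tfrac12\eta u_1^2+V,\qquad V(t,x)=\tfrac12\int_t^b\eta(s)\,\mathbb E_{t,x}u_2^2(s,X_s)\,ds.$$

In particular $LV_x=-\eta u_2u_3-\gamma_\theta u_2V_x$. The product rule gives

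$$L(u_1^2u_2)=u_2^3+2u_1u_2u_3-\gamma_\theta u_1^2u_2^2,\qquad L(u_1V_x)=u_1LV_x+u_2V_{xx}.$$

Substituting these identities, we find

$$L\left(\ddot\Phi-\eta^2u_1^2u_2-2\eta u_1V_x\right)=-\left(\eta^2u_2^3+2\eta u_2V_{xx}+\gamma_\theta V_x^2\right).$$

Integration along $X$ yields the exact formula

$$\ddot{\mathcal P}=\int_0^b\mathbb E\left[\eta^2u_2^3+2\eta u_2V_{xx}+\gamma_\theta V_x^2\right]dt.$$

By (18), $|V|\le Cr^2\|\eta\|_1$ and $|V_{xx}|\le Cr^4\|\eta\|_1$. Moreover,

$$\int_0^bV_x\,dW=\tfrac12\int_0^b\eta u_2^2\,dt-V(0,H),$$

so Itô's isometry gives $\mathbb E\int V_x^2\,dt\le Cr^4\|\eta\|_1^2$. This proves (23).

We also need the interaction of two perturbations. Fix $b_0<b_1<q_*$, and let $\eta_1$ be supported in $[0,b_0]$ and $\eta_2$ in $[b_1,b]$. The bound on $V$ shows that $\eta_2$ changes $\Phi$ by at most $Cr^2\|\eta_2\|_1$ for $t\le b_1$. On this range the change solves a homogeneous linear equation with bounded drift. Interior estimates and Gronwall's inequality give the same bound for the changes of $u_1,u_2,X$ and $g'$ on $[0,b_0]$. By (16), the joint change of $\mathcal P$ therefore differs from the sum of the separate changes by at most

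$$Cr^2\|\eta_1\|_1\|\eta_2\|_1.\tag{24}$$

### E. Adding and removing a level

In the setting of (22), fix a large integer $R$. We replace the $R$ cells between $q_j$ and $q_{j+R}$ by $R\pm1$ equal cells.

Map this window affinely onto $0\le\tau\le R$. Let $I_h$ be the piecewise linear interpolant of $\tau^2$ at the multiples of $h$:

$$I_h(\tau)=\tau^2+h^2\left[\tfrac16-\psi(\tau/h)\right].$$

By (22), the primitive of $\gamma$ equals $(D_*\ell^2/4B_*)(I_1+o(1))$ plus an affine function. The slopes converge too, including those of the two adjacent cells. Choose the affine function so that the error vanishes at $\tau=0$ and $\tau=R$.

Inside the window, replace $I_1+o(1)$ by $I_h$, with $h=R/(R\pm1)$. The new primitive is eventually convex. Indeed, its limiting slopes at $\tau=0$ are $-1$ and $h$, and at $\tau=R$ they are $2R-h$ and $2R+1$. We have obtained an order parameter with one level more or one level fewer.

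For this perturbation $\|\eta\|_1=O(\ell^3)$, and

$$g'+2B_*\eta=\tfrac12D_*\ell^2\left[h^2\psi(\tau/h)+\tfrac16(1-h^2)+o(1)\right].$$

Equation (23) now gives

$$\begin{aligned}\Delta\mathcal P&=\frac1{8B_*}\int\left[(g'+2B_*\eta)^2-g'^2\right]dt+o(\ell^5)\\&=\lambda_j\left\{\frac R4\left[h^4-1+5(1-h^2)^2\right]+o(1)\right\},\qquad \lambda_j=\frac{\rho(t)^5\ell_j^5}{1440}.\end{aligned}\tag{25}$$

The first term in braces tends to $\mp1$ as $R\to\infty$. Thus adding a level gains $\lambda_j$, and removing one costs $\lambda_j$, with arbitrarily small relative error.

It follows first that $k=\kappa$ eventually, since an unused level would lower $\mathcal P$.

Next, let $q_i$ and $q_j$ tend to different points of $\mathcal G$. Add a level at one point and remove a level at the other. The interaction (24) is $O(\ell_i^3\ell_j^3)=o(\ell_i^5+\ell_j^5)$. Optimality, applied in both directions, gives $\lambda_i\sim\lambda_j$. If the two limits coincide, compare both with a third point. Since the sequences were arbitrary,

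$$\rho(q_j)\,\ell_j\sim\rho(0)\,\ell_1\qquad\text{uniformly for }q_j\text{ in compact subsets of }\mathcal G.\tag{26}$$

Below, adding or removing a level *at the bottom* means this operation with $j=1$. Adding gains at least $c\ell_1^5$, and removing costs at most $C\ell_1^5$.

## IV. Discrete spectrum and the fixed-point order function

### A. The lowest level at $\mathcal{CP}2$

By (22), $g'(q_0)\sim D_0\ell_1^2/12>0$. This excludes $q_0=0$. Otherwise, move the first jump from $0$ to a small $\varepsilon>0$. By continuity $g_\varepsilon'>0$ on $[0,\varepsilon]$, so $g_\varepsilon(\varepsilon)>g_\varepsilon(0)\ge0$. Then $d\mathcal P/d\varepsilon=-\frac12a_1g_\varepsilon(\varepsilon)<0$, contradicting optimality.

Parity and the limit $u_2(0,H)\to1$ give

$$g(0)=M^2\sim H^2,\qquad A(0)=u_3(0,H)^2=O(H^2).$$

On $[0,q_0)$ we have $\gamma=0$, and therefore

$$g''(t)=O(H^2)+(D_0+o(1))\,t.\tag{27}$$

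Since $g(q_0)=0$, integration by parts gives $\int_0^{q_0}tg''dt=g(0)+q_0g'(q_0)$. Hence

$$\frac{D_0}3\,q_0^3\sim H^2+\frac{D_0}{12}\,q_0\ell_1^2.\tag{28}$$

This is the origin of the cubic (8). In particular,

$$\ell_1\le Cq_0,\qquad H^2\le Cq_0^3.\tag{29}$$

It remains to find $\ell_1$ in terms of $\kappa$. For this we must show that only $o(\kappa)$ levels collect near the top of the hierarchy or near zeros of $D_*$.

### B. A bound on the box sizes near $\mathcal{CP}1$

Consider any step order parameter whose first jump satisfies $q_0>0$ and $q_0\ge H^2$. By (29), optimal solutions eventually qualify.

On an interval where $\gamma=a$, the transition density of (4) is $\varphi_{t-s}(x-x')e^{a[\Phi(t,x)-\Phi(s,x')]}$, with $\varphi$ the heat kernel. Multiplying these kernels shows that $X_t$ has density

$$p_t(x)=\varphi_t(x-H)\;\mathbb E\exp\sum_{q_i<t}\mu_i\left[\Phi(t,x)-\Phi(q_i,\beta_{q_i})\right],\tag{30}$$

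where $\beta$ is a Brownian bridge from $H$ to $x$.

Let $\bar p_t$ be the even part of $p_t$. For $t\ge q_0$, the function $\bar p_te^{-\gamma(t)\Phi}$ is nonincreasing in $|x|$. To see this, start from $\varphi_{q_0}(x-H)+\varphi_{q_0}(x+H)$, which has this property when $H^2\le q_0$. The subsequent operations are multiplications by $e^{-\mu_i\Phi(q_i,\cdot)}$ and Gaussian convolutions. Both preserve the property.

We also have

$$u_2\ge\gamma(t)(1-u_1^2).$$

Indeed, with the number $\gamma(t)$ held fixed, $u_2-\gamma(t)(1-u_1^2)$ is a supermartingale along $X$ after time $t$. Its expectation has a nonnegative limit at time one. For $T>0$ this follows from $1-u_1^2=Tu_2$ there, and for $T=0$ from $u_1^2\to1$.

Together, these facts show that $\bar p_t\sqrt{1-u_1^2}$ is nonincreasing in $|x|$. Change variables to $m=u_1(t,x)$, so that $\chi=\int\bar p_t\,dm$. The measure $\bar p_t\,dm$ is $dm/\sqrt{1-m^2}$ times a nonincreasing function of $|m|$. Bounding this function by its value at zero gives the first of the following estimates, and Chebyshev's covariance inequality gives the second:

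$$\chi(t)\le\pi p_t(0),\qquad \mathbb E\left[u_2(1-u_1^2)\right]\ge\tfrac12\chi(t).\tag{31}$$

Put $v=\mathbb E(1-u_1^2)=1-t-g$. Then

$$-v'=\mathbb Eu_2^2\ge\tfrac12\gamma\chi\ge\tfrac12\gamma^2v.$$

Now take an optimal solution and set $q=q_{j-1}$. By (20), $v(q)=1-q$ and

$$\tfrac12(q_\kappa-q)(1-q)\le\int_q^{q_\kappa}(1-t)\,dt=\int_q^{q_\kappa}v\,dt\le\frac{2(1-q)}{a_j^2}.$$

Consequently

$$\gamma(t)\le\frac2{\sqrt{q_\kappa-t}}\qquad(t<q_\kappa).\tag{32}$$

### C. Counting the levels

Fix $b_1>0$ with $[0,b_1]\subset\mathcal G$. Consider any $n$ cells lying above $b_1$ and inside a block $[q_\kappa-2s,q_\kappa-s]$. Let $l$ be their total length, and let $\mu$ be the sum of the jumps at their right endpoints. We claim that

$$n\ell_1\le C(\mu l)^{1/5}.\tag{33}$$

By (32), $r=4/\sqrt s$ is an admissible scale for $b=q_\kappa-s$. Moreover $r^2l\le16$ and $\mu\le r$. By averaging, one of the cells has $\ell_j\le2l/n$ and $\mu_j\le2\mu/n$.

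Merge the two jumps bounding this cell into one jump at their barycenter. The corresponding $\eta$ is supported in the cell and satisfies $|\eta|\le\mu_j\ell_j$. By (20), $g$ has three zeros in the cell, so $|g'|\le\ell_j^2\sup|D|\le Cr^6\ell_j^2$ there. By (23), the merger costs at most

$$C\left(r^6\mu_j\ell_j^4+r^3\mu_j^2\ell_j^3+r^5\mu_j^2\ell_j^4\right)\le C\mu l\,n^{-5}.$$

Add the freed level at the bottom. Optimality and (24) give

$$c\ell_1^5\le C\mu l\left(n^{-5}+\ell_1^3n^{-3}\right).$$

Since $\mu l\le4\sqrt s\le4$, this proves (33).

*Levels near $q_\kappa$.* Lowering $a_\kappa$ to $a_{\kappa-1}$ frees a level. By (16) and (32) it costs at most $a_\kappa\ell_\kappa\le2\sqrt{\ell_\kappa}$, even after an addition at the bottom. Hence $\ell_\kappa\ge c\ell_1^{10}$, and only $O(\log(1/\ell_1))$ dyadic blocks contain levels. By (33), a block with small $s$ contains at most $1+Cs^{1/10}/\ell_1$ levels. Summing over the blocks gives, for small $\varepsilon$,

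$$\ell_1\,\#\{j:q_j>q_\kappa-\varepsilon\}\le C\varepsilon^{1/10}+o(1).$$

*Other levels outside compact subsets of $\mathcal G$.* By (21), the measure $d\gamma_*$ is carried by $\mathcal G\cup\{q_*\}$. Given $\varepsilon'>0$, choose a finite union $K\subset\mathcal G$ of closed intervals, containing $[0,b_1]$. Take it so large that the closure of

$$[0,1-\varepsilon]\setminus\left(K\cup[q_*-\varepsilon',q_*+\varepsilon']\right)$$

has $d\gamma_*$-mass less than $\varepsilon'$.

The levels outside $K$ and below $q_\kappa-\varepsilon$ lie in $O(\log(1/\varepsilon))$ blocks. Assign to each the cell ending at it, discarding a bounded number per block. In each block, those within $\varepsilon'$ of $q_*$ have $l\le2\varepsilon'$. The others have $\mu\le\varepsilon'+o(1)$, because $\gamma\to\gamma_*$. By (33), their total number times $\ell_1$ is at most $C_\varepsilon\varepsilon'^{1/5}+o(1)$.

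*Levels in $K$.* By (26), the measure $\ell_1\sum_j\delta_{q_j}$ converges on $K$ to $\rho(t)\,dt/\rho(0)$.

These three estimates show that $\kappa\ell_1$ is bounded, and hence that $\rho$ is integrable. Let $K$ exhaust $\mathcal G$, then let $\varepsilon'\to0$, and finally $\varepsilon\to0$. We obtain the weak convergence

$$\ell_1\sum_j\delta_{q_j}\longrightarrow\frac{\rho(t)}{\rho(0)}\mathbf 1_{[0,q_*)}\,dt,\qquad\text{and hence}\qquad \kappa\ell_1\to2Q.\tag{34}$$

Since $\mathcal G$ is dense, the limiting distribution function is strictly increasing on $[0,q_*)$. This proves (12). The limit of $a_j$ follows from $\gamma\to\gamma_*$.

## V. Temperature scaling near $\mathcal{CP}1$

In this section $T_*=0$. Write

$$q=q_{\kappa-1},\qquad \sigma=\ell_\kappa,\qquad \omega=T+\sqrt\sigma,\qquad w(t)=T+\sqrt{q_\kappa-t}.$$

Then $q\to1$. By (32) and $a_\kappa\le1/T$, we have $a_\kappa\le3/\omega$. We first express $\chi_1$ and $a_\kappa$ through $\omega$, and then determine $\omega$.

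### A. The last cell

Call a step order parameter *comparable* if its first jump is at $q_0$, it is at most $4/\omega$ below $q_\kappa$, and it equals $1/T$ on $[q_\kappa,1)$. For every such parameter and $q\le t<q_\kappa$, we show that

$$\chi(t)\asymp p_t(0)\asymp p_q(0),\qquad \mathbb Eu_2^2\asymp\frac\chi w,\qquad v\asymp\chi w,\qquad A\ge\frac{c\chi}{w^3},\qquad B\le\frac{C\chi}{w^2}.\tag{35}$$

Use (18) with $r=4/\sqrt{q_\kappa-t}$, together with $u_2\le1/T$. This gives $u_2\le C/w$, and hence the upper bounds on $\mathbb Eu_2^2$ and $B$. By (17),

$$0\le-\chi'/\chi\le C/(\omega w).$$

Since $\int_q^{q_\kappa}dt/w\le2\omega$, it follows that $\chi(t)\asymp\chi(q)$.

The process $u_2(t,X_t)$ is a supermartingale. Therefore

$$1-u_1^2(t,x)=\mathbb E_{t,x}\left[\int_t^{q_\kappa}u_2^2\,ds+Tu_2(q_\kappa,X_{q_\kappa})\right]\le Cw\,u_2(t,x),\tag{36}$$

where the last term in brackets is absent at $T=0$. Combining (36) with (31) gives $\mathbb Eu_2^2\ge c\chi/w$. Averaging the identity in (36) then gives $v\asymp\chi w$.

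Differentiating (30) gives $|\partial_x\log p_t|\le2\gamma+|x-H|/t$. Thus $p_t(x)\asymp p_t(0)$ when $|x|$ is at most a fixed multiple of $w$. By (36), $u_1(t,w)\ge c$. Hence

$$\chi\ge\int_0^wp_tu_2\,dx\ge cp_t(0).$$

The reverse bound is in (31).

Finally, (36) gives $u_2(t,0)\ge c/w$, while $\int_0^\infty u_2\,dx=1$. So $u_2$ drops by at least $c/(2w)$ within distance $2w/c$ of the origin. By Cauchy–Schwarz, the integral of $u_3^2$ over this interval is at least $c'/w^3$. This gives the bound on $A$ and completes (35).

Apply (35) to the optimal solution. Its function $\mathbb Eu_2^2$ has mean one on the last cell, and $\int_q^{q_\kappa}dt/w\asymp\sigma/\omega$. Thus $\chi\asymp\omega$ on this cell. Since $g$ has three zeros in the cell, $g''$ vanishes at an interior point. There $a_\kappa=A/(2B)\ge c/\omega$. We conclude that

$$\chi_1\asymp p_q(0)\asymp1/a_\kappa\asymp\omega.\tag{37}$$

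### B. Moving a level between the two critical points

We shall add or remove a level at the bottom and then alter $\gamma$ inside the last cell, keeping it comparable. Both steps change $p_q(0)$ by at most a constant factor.

For the first step, insert (19) into (30) at $t=\frac12$. If $\beta^0$ is the centered bridge, then $|\beta_s|=2s|x|+O(1+\sup|\beta^0|)$. Hence, uniformly in $x$,

$$p_{1/2}(x)\asymp\varphi_{1/2}(x-H)\exp\left(2|x|\int_0^{1/2}\gamma\,dt\right).$$

The operation at the bottom preserves this integral. It also preserves the transition kernel after time $\frac12$.

The second step changes $\Phi$ by at most $2\sigma/\omega\le2\omega$. The jumps before $q$ are unchanged and have sum at most $4/\omega$. The exponent in (30) therefore changes by a bounded amount.

By (35) and (37), all these order parameters satisfy

$$v(t)\asymp\omega\,w(t)\qquad(q\le t<q_\kappa).\tag{38}$$

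This includes the linear interpolations in the second step, which enter (16).

*Lower bound on $\omega$.* Add a level at the bottom, gaining at least $c\kappa^{-5}$ by (34). Then lower $a_\kappa$ to $a_{\kappa-1}$. Since $-g\le v\le C\omega^2$, this costs at most $Ca_\kappa\sigma\omega^2\le C\omega^3$. Optimality gives $\omega^3\ge c\kappa^{-5}$.

*Upper bound on $\omega$.* Let $\varepsilon\le\frac12$ be a small constant, and suppose that $T\le\varepsilon^2\omega$. Remove a level at the bottom, at cost at most $C\kappa^{-5}$. Then raise $\gamma$ by $1/\omega$ on

$$J=[q_\kappa-\varepsilon^2\omega^2,q_\kappa).$$

This is allowed, because $J$ lies in the last cell and $a_\kappa+1/\omega\le4/\omega\le1/T$. On $J$, equation (37) gives $1-t=q_\kappa-t+T\chi_1\le C\varepsilon^2\omega^2$. By (38),

$$\int_Jg_\theta\,dt=\int_J(1-t-v_\theta)\,dt\le(C\varepsilon^4-c\varepsilon^3)\,\omega^4.$$

For a sufficiently small fixed $\varepsilon$, the second step gains at least $c'\omega^3$. Optimality gives $\omega^3\le C\kappa^{-5}$. If instead $T>\varepsilon^2\omega$, then $\omega\le CT$ directly.

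Since $\omega\ge T$ always, we have $\omega\asymp T+\kappa^{-5/3}$. Together with (37), this proves (14). The exponent $5/3$ arises because the last level is worth $\omega^3$ and must be in balance with every other level, each worth $\kappa^{-5}$.

## VI. Magnetic field scaling near $\mathcal{CP}2$

Put $Y=\kappa q_0/Q$, and let $z$ be the right side of (8). With $\ell_1\sim2Q/\kappa$, equation (28) becomes

$$Y^{-2}+zY^{-3}\to1.$$

The left side equals one at $Y=y$. For every $z\ge0$, its logarithmic derivative with respect to $\log Y$ is at most $-2$. Hence $Y\sim y$, uniformly in $z$.

If $j=o(\kappa)$, then $q_j\to0$ by (34), and $q_j-q_0\sim j\ell_1$ by (26). This proves the first formula in (9).

Near zero, (17) gives $A(t)=O(H^2)+(D_0+o(1))t$, and $B\to1$. At the midpoint of cell $j$ we have $A-2a_jB=g''=o(\ell_j)$, by Section III C. Using (29), we find

$$a_j\sim\tfrac14D_0(q_{j-1}+q_j),$$

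which is the second formula in (9).

For the magnetization, integrate (27) and use (29):

$$u_2(0,H)^2-1=g'(0)=\frac{D_0\ell_1^2}{12}-\frac{D_0q_0^2}2+o(q_0^2)\sim-\frac{D_0Q^2}{6\kappa^2}(3y^2-2).$$

By parity, $M=Hu_2(0,H)+O(H^3)$. Since $H^2=o(q_0^2)$, this proves (10).

At $H=0$ we have $y=1$. Then $q_j/q_0\to2j+1$ and $a_j/a_1\to j$, which are the discrete spectra observed in Refs. [5,6]. A field shifts both spectra rigidly, and the ratios of neighboring parameters tend to one as $y\to\infty$.

## VII. Scaling of the free energy and the entropy

### A. The magnetic part

The function $F(\kappa,T,\cdot)$ is Lipschitz. Wherever it is differentiable, $-\partial_HF=M$ for every optimal solution. The relative error in (10) is uniform over smaller fields, and the right side of (10) is nonnegative. We may therefore integrate it.

Equation (8) gives

$$H\,dH=\frac{D_0Q^3}{6\kappa^3}(3y^2-1)\,dy.$$

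Hence

$$F(\kappa,T,H)-F(\kappa,T,0)+\tfrac12H^2\sim\frac{D_0^2Q^5}{72\kappa^5}\int_1^y(3s^2-2)(3s^2-1)\,ds.$$

The integral equals $(9y^5-15y^3+10y-4)/5$. This proves (11) and completes Theorem 1.

Because the estimates are uniform, we may send $\kappa\to\infty$ first. The argument of Section III B shows that the optimal solutions converge to the Parisi solution at fixed $(T,H)$. They vanish below $q_0$ and are at least $a_1$ above it. Thus, as $H\to0$, the lowest overlap and the free energy of the SK model itself obey

$$q_{\min}\sim\left(\frac{3H^2}{D_0}\right)^{1/3},\qquad F(\infty,T_*,H)-F(\infty,T_*,0)+\tfrac12H^2\sim\frac3{40}(9D_0)^{1/3}H^{10/3}.\tag{39}$$

The powers are those predicted in Refs. [2,5]. Equation (39) includes the ground state.

### B. The leading truncation error

By (25) and (34), $\lambda_1\sim D_0^2(2Q/\kappa)^5/1440=4\mathcal A\kappa^{-5}$. Add a level to an optimal $\kappa$-step solution, and remove one from an optimal $(\kappa+1)$-step solution. Letting $R\to\infty$ in the two resulting inequalities gives

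$$F(\kappa+1,T,H)-F(\kappa,T,H)\sim4\mathcal A\kappa^{-5}.$$

Summation over all higher orders proves (13) and completes Theorem 2.

### C. The thermal part

At fixed $\kappa$, $F$ is locally Lipschitz in $T>0$, as one sees by rescaling $\gamma$. It is also continuous at $T=0$. One inequality follows by using the zero-temperature optimum as a trial function. For the other, $q_\kappa\to1$ as $T\to0$, so every limit of optimal solutions has the form (3), and lower semicontinuity applies.

For $T>0$, equation (1) can be solved on $[q_\kappa,1]$. This gives

$$\mathcal P=\widehat\Phi(0,H)-\tfrac12\int_0^{q_\kappa}t\gamma\,dt+\frac{(1-q_\kappa)^2}{4T},$$

where $\widehat\Phi$ has terminal datum $T\log2\cosh(x/T)$ at time $q_\kappa$. Since $a_\kappa<1/T$, the same $q_j,a_j$ are admissible at nearby temperatures. Wherever $S=-\partial_TF$ exists, it therefore equals

$$S=\mathbb E\,\mathfrak s(X_{q_\kappa}/T)-\tfrac14\chi_1^2,\qquad \mathfrak s(x)=\log2\cosh x-x\tanh x\ge0.$$

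Section IV B gives $\bar p_{q_\kappa}(x)\le p_{q_\kappa}(0)\cosh(x/T)$, and (35) gives $p_{q_\kappa}(0)\asymp\chi_1$. Since $\mathfrak s(x)\cosh x$ is integrable,

$$0\le S+\tfrac14\chi_1^2\le CT\chi_1\tag{40}$$

for small $T$, $H$ and $1/\kappa$. By (14), $|S|\le C(T+\kappa^{-5/3})^2$, and $S\le-c\kappa^{-10/3}$ when $T\le c\kappa^{-5/3}$.

Define

$$f_1^{(\kappa)}(x)=\kappa^5\left[F(\kappa,x\kappa^{-5/3},0)-F(\kappa,0,0)\right].$$

Its derivative is $-\kappa^{10/3}S$, so it has the properties stated in Theorem 3. Adding (11) gives (15) and completes the proof.

### D. Comparison with the published data

Ref. [5] reports $q_0\simeq1.03059/\kappa$ and $a_1\simeq2.77275/\kappa$ at $T=H=0$. These two numbers correspond to $Q\simeq1.0306$ and $D_0\simeq2.690$, and they fix the whole magnetic crossover. The right side of (8) becomes $1.019\,\kappa^3H^2$, and the linear susceptibility becomes $1-0.238/\kappa^2$.

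They also give $\mathcal A\simeq0.0468$. The leading term of (13) at $\kappa=200$ is then about $3\times10^{-11}$, the order of magnitude reported in Ref. [6]. At $H=0.3$, the leading term of (39) gives $q_{\min}\simeq0.465$, against the plateau value $0.448$ found in Ref. [5].

## VIII. Conclusions

Starting from the interval support of the zero-field Parisi measure, we have derived the following properties of optimal finite-RSB solutions.

1. The magnetic crossover is solved by the cubic (8). Up to two amplitudes, its scaling functions are the same for all $0\le T<1$. The point $\mathcal{CP}2$ is thus the end of a critical line.

2. The thermal crossover has exponent $\nu_T=3/5$, with two-sided bounds that are uniform in small fields.

3. Temperature and field scaling separate. The magnetic scaling function does not depend on $T\kappa^{5/3}$, because the top of the hierarchy holds a vanishing fraction of the levels.

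The thermal result is less complete than the magnetic one. By the Arzelà–Ascoli theorem, the functions $f_1^{(\kappa)}$ have subsequential limits, and Theorem 3 shows that these are nonzero. We have not proved that the limit is unique, nor determined the amplitude of $\chi_1$.

## References

[1] D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35**, 1792 (1975).

[2] G. Parisi, J. Phys. A **13**, L115, 1101 and 1887 (1980).

[3] F. Guerra, Commun. Math. Phys. **233**, 1 (2003); M. Talagrand, Ann. Math. **163**, 221 (2006).

[4] A. Auffinger and W.-K. Chen, Ann. Probab. **45**, 4617 (2017).

[5] R. Oppermann and M. J. Schmidt, arXiv:0803.3918.

[6] M. J. Schmidt and R. Oppermann, arXiv:0801.1756; R. Oppermann, M. J. Schmidt and D. Sherrington, Phys. Rev. Lett. **98**, 127201 (2007).

[7] V. Janiš and A. Klíč, arXiv:cond-mat/0512450; V. Janiš, A. Klíč and M. Ringel, arXiv:0711.3384.

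[8] T. Aspelmeier, A. Billoire, E. Marinari and M. A. Moore, arXiv:0711.3445.

[9] S. Pankov, Phys. Rev. Lett. **96**, 197204 (2006).

[10] A. Auffinger, W.-K. Chen and Q. Zeng, Commun. Pure Appl. Math. **73**, 921 (2020).

[11] P. Lopatto, *Full replica symmetry breaking in the Sherrington–Kirkpatrick model*, arXiv:2607.11756.

[12] H.-B. Chen, *FRSB in the SK spin glass: convergence to full-interval support at zero temperature*, arXiv:2607.18032.

[13] OpenAI, *Full support of the zero-temperature Sherrington–Kirkpatrick order parameter*, preprint (2026), github.com/openai/math.

[14] P. Lopatto, *Parisi measure of the Sherrington–Kirkpatrick model with external field*, arXiv:2610.00127.

[15] A. Gersho, IEEE Trans. Inf. Theory **25**, 373 (1979).

[16] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015); Probab. Theory Relat. Fields **161**, 817 (2015).

[17] W.-K. Chen, M. Handschy and G. Lerman, arXiv:1609.04368.

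[18] Y. R. Pei, arXiv:2610.06480.
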